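\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Near}{Near}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}

\title{Polylogarithmic lower bounds for impartial selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{impartial selection}, $n$ individuals vote on each other and one of
them is selected, in such a way that nobody can influence her own chance of
winning. The \emph{additive approximation} of a mechanism is the expected number
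of votes by which the winner trails the most popular individual. Randomization
and prior information are both known to improve this quantity. We ask how far
they can go, and we prove lower bounds that hold for all impartial mechanisms,
including randomized ones that know the distribution of the input.

For approval ballots, we show that every impartial mechanism has additive
approximation at least $(\ln n)^{2/3-o(1)}$. When voters give grades between $0$
and $1$, as in peer review, we prove a lower bound of
$\Omega(\ln n/\ln\ln n)$, which is optimal up to the factor $\ln\ln n$. Our hard
distributions give every leading candidate many alternative ballots that would
move the election into a small set of states. Impartiality obliges the mechanism
to select her equally often there, and there is too little probability to go
around.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a community that wants to give an award to its most popular member.
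The members vote on each other, so the input is a directed graph, and popularity
is in-degree. Since every voter is also a candidate, she may be tempted to
withhold support from her rivals. A selection mechanism is \emph{impartial} if it
removes this temptation completely: the probability that a node wins must be the
same for every ballot that the node could cast. The notion is due to Holzman and
Moulin~\cite{HM13} and Alon et al.~\cite{AFPT11}.

No impartial mechanism can always select a node of highest in-degree, so the
basic question is how much has to be given up. For the ratio between the highest
in-degree and that of the winner, the answer is a factor of
$2$~\cite{AFPT11,FK15}. This answer is dictated by graphs with very few edges,
and the ratio tends to $1$ as the highest in-degree grows~\cite{BNV14}.
Caragiannis, Christodoulou, and Protopapas~\cite{CCP19} therefore proposed to
measure the difference of the two in-degrees, the \emph{additive approximation}.

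For deterministic mechanisms and worst-case inputs, Cembrano et
al.~\cite{CFHK22} showed that the trivial guarantee of $n-1$ cannot be improved.
There are two ways around this impossibility. The first is randomization, which
gives a guarantee of $O(n^{2/3}\ln^{1/3}n)$~\cite{CCP19}. The second is prior
information. Caragiannis et al.~\cite{CCP21} assume that the graph is drawn from
a known distribution. They obtain $O(\sqrt{n\ln n})$ when voters are independent,
and $O(\ln^2 n)$ when edges are independent and their probabilities depend only
on the receiving node.

Much less is known about the limits of these two approaches. There is a bound of
$\Omega(\sqrt n)$ for the class of strong sample mechanisms~\cite{CCP19}, and
there are several bounds for the two specific mechanisms of~\cite{CCP21}. For
unrestricted mechanisms, the published lower bounds that we are aware of are
constants.

\subsection{Contribution and techniques}

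We prove polylogarithmic lower bounds that apply to every impartial mechanism.
Each of them is witnessed by one explicit distribution, so it holds even if the
mechanism is randomized and is designed for that distribution. Besides approval
ballots, we consider \emph{$K$-point ballots}, on which a voter gives every other
node between $0$ and $K$ points. We count $K$ points as one vote, so a voter never
contributes more than $1$ to an in-degree. Approval is the case $K=1$.

\begin{center}
\begin{tabular}{lll}
\hline
Ballots & Additive approximation of every mechanism & \\
\hline
approval & at least $(\ln n)^{2/3-o(1)}$ & Theorem~\ref{thm:approval}\\
$K$ points, $K$ fixed & $\Omega\big((\ln n)^{K/(K+1)}\big)$ & Theorem~\ref{thm:fixed}\\
$K\ge 25\ln\ln n$ points, or grades in $[0,1]$ & $\Omega(\ln n/\ln\ln n)$ & Theorem~\ref{thm:fine}\\
\hline
\end{tabular}
\end{center}

These losses are not caused by rare events: in each case the winner trails by the
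stated amount with probability at least $1/2$. As a yardstick, the appendix
verifies that $O(\ln n)$ is achievable for all these ballot formats. Hence our
last bound is optimal up to a factor of $O(\ln\ln n)$, and the optimal additive
approximation for approval ballots is $(\ln n)^{\Theta(1)}$. We do not determine
the exponent for approval. Our distributions also correlate the voters, so they
give no lower bound for the independent-voter models of~\cite{CCP21}.

All three proofs follow one plan. A hidden \emph{state} determines the in-degrees
of the candidates, up to one vote. Each candidate casts one of $r$ possible
ballots, chosen independently of the state, and a group of outsiders supplies the
remaining votes. The mechanism must decide whether a candidate wins without
looking at her ballot. It therefore cannot distinguish the true state from the
states that her other ballots would have produced. We arrange that, for every
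candidate near the top, a constant fraction of these alternative states lie in
one small set. The states of this set must then carry the winning probabilities
of all the leading candidates of all typical states, although each has only one
award to give. Lemma~\ref{lem:counting} makes this count precise.

The main difficulty is to make this work for all candidates within $\Omega(r)$
votes of the top, when a ballot moves each in-degree by at most one. We let
candidates be strings made of $r$ groups of bits, whose in-degree decreases with
their distance from a hidden leader. The $j$-th ballot of a candidate acts only on
group $j$, and it leads to the small set provided that the candidate is accurate
on that group. A candidate near the top is accurate on most groups.

Finer grades allow shorter groups, and hence smaller communities. To carry part
of this gain over to approval ballots, we replace grades by random approvals.
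Plain randomized rounding would reveal which ballot a candidate has cast. We hide
this information with additional noise, which is designed to have almost no
effect on the highest in-degrees.

\subsection{Further related work}

Earlier impossibility proofs~\cite{AFPT11,HM13,FK15,CFHK22} also compare profiles
that differ in one ballot and add up the resulting constraints. The closest is
that of Cembrano et al.~\cite{CFHK22}, who use graphs defined by ordered
partitions to show that a very poor outcome must sometimes occur. A bound in
expectation requires poor outcomes to occur often. Graded or weighted
evaluations have been studied in peer review~\cite{KLMP15,ALMRW19} and by
Cembrano, Griesbach, and Stahlberg~\cite{CGS23}. Predictions, another form of
prior information, are considered in~\cite{CFK25}. See~\cite{OW22} for a survey.

Three ingredients come from other areas. Using a Hamming code to concentrate the
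errors of many players on a few configurations is the solution of Ebert's hat
puzzle~\cite{EMV03,LS02}; hat puzzles were connected to mechanism design by
Aggarwal et al.~\cite{AFGHIS05}. Hiding a unit change with two-sided geometric
noise is standard in differential privacy~\cite{GRS09}. Finally, independent
increments shift a population with an exponential tail by an amount that depends
only on their moment generating function. This fact is familiar from competing
particle systems~\cite{RA05}.

\subsection{Roadmap}

Section~\ref{sec:prelim} contains the definitions and the counting lemma.
Section~\ref{sec:fixed} treats a fixed number of points and already gives
$\Omega(\sqrt{\ln n})$ for approval. The nearly tight bound for fine grades is in
Section~\ref{sec:fine}, and the stronger bound for approval is in
Section~\ref{sec:approval}. Section~\ref{sec:open} lists open problems. The upper
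bound used for comparison is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $N$ be a set of $n$ nodes and let $K\ge1$ be an integer. A \emph{$K$-point
ballot} of node $u$ is a vector $x_u\in\{0,\dots,K\}^N$ with $x_u(u)=0$. A
\emph{profile} $\x$ consists of one ballot for each node. The \emph{in-degree} of
node $w$ and the highest in-degree are
\[
d_w(\x)=\frac1K\sum_{u\in N}x_u(w)
\qquad\text{and}\qquad
\Delta(\x)=\max_{w\in N}d_w(\x).
\]

A \emph{mechanism} assigns to each profile winning probabilities $p_v(\x)\ge0$
with $\sum_v p_v(\x)\le1$. It is \emph{impartial} if $p_v(\x)$ does not depend on
$x_v$, for every node $v$. The \emph{loss} is $\Delta(\x)-d_v(\x)$ if $v$ wins,
and $\Delta(\x)$ if nobody wins. A \emph{prior} is a probability distribution over
profiles. The additive approximation of a mechanism is its expected loss, either
under a given prior or on the worst profile.

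We call a prior \emph{$t$-hard} if, on a profile drawn from it, every impartial
mechanism has loss at least $t$ with probability at least $1/2$. Such a prior
forces additive approximation at least $t/2$, both under that prior and in the
worst case.

We write $[r]=\{1,\dots,r\}$, $\dist$ for Hamming distance, $\mathbf e_h$ for a
unit vector, and $\Bin(m,\tau)$ for a binomial random variable.

\subsection{A counting lemma}

All our priors are built from the following object. A \emph{$K$-point scheme}
consists of
\begin{itemize}
\item a finite set $C$ of \emph{candidates}, a number $r$ of \emph{types}, and a
random vector $A_{v,i}\in\{0,\dots,K\}^C$ for each $v\in C$ and $i\in[r]$;
\item a countable set $\St$ of \emph{states} and a random vector $Y_s\in\Z^C$ for
each $s\in\St$;
\item a probability distribution $\rho$ on $\St$, whose support consists of the
\emph{regular} states, and an integer $R$ such that $\|Y_s\|_\infty\le R$ always
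holds for regular $s$;
\item a set $\Near(s)\subseteq C$ for each regular state $s$.
\end{itemize}
The vector $A_{v,i}$ lists the points that candidate $v$ \emph{withholds} when she
has type $i$. The vector $Y_s$ lists the scores of the candidates in state $s$,
and $\Near(s)$ contains the candidates that may be close to the top. We require
three properties.
\begin{enumerate}
\item[(P1)] For all $v\in C$ and $i,j\in[r]$ there is an injective map
$T_{v,i,j}$ from the regular states to $\St$ such that, for $s'=T_{v,i,j}(s)$, the
vectors $Y_s+A_{v,i}$ and $Y_{s'}+A_{v,j}$ have the same distribution. In both
sums the summands are independent.
\item[(P2)] There are weights $\nu:\St\to[0,\infty)$ and a number $\gamma>0$ such
that, for every regular $s$, every $v\in\Near(s)$, and every $i\in[r]$, at least
$\gamma r$ types $j$ satisfy $\nu(T_{v,i,j}(s))\ge\rho(s)$.
\item[(P3)] There is a number $t\le|C|-1$ such that, for every regular $s$, with
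probability at least $3/4$ all $w\in C\setminus\Near(s)$ satisfy
$Y_s(w)\le\max_{u}Y_s(u)-(t+1)K$.
\end{enumerate}
We call $\frac1\gamma\sum_{s\in\St}\nu(s)$ the \emph{cost} of the scheme and $t$
its \emph{margin}.

\begin{lemma}\label{lem:counting}
If a $K$-point scheme has cost at most $1/4$ and margin $t$, then for every
$n\ge2|C|+2R$ there is a $t$-hard prior on $K$-point profiles with $n$ nodes.
\end{lemma}

\begin{proof}
The nodes are the candidates and $n-|C|$ \emph{outsiders}, who never receive any
points. For an arbitrary state $s$, consider the following experiment, in which
all draws are independent. Draw $y$ from the distribution of $Y_s$. Each candidate
$v$ draws a uniform type $i_v$ and then a vector $a_v$ from the distribution of
$A_{v,i_v}$. She gives $K-a_v(w)$ points to each candidate $w\ne v$. The outsiders
give each candidate $w$ a total of
\[
o(w)=R+y(w)+\sum_{v\in C}a_v(w)
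\]
points, using ballots that are a fixed function of the vector $o$. The mechanism
is run on the resulting profile. If some $o(w)$ lies outside $[0,K(n-|C|)]$, no
such profile exists and we declare that nobody wins. This never happens when $s$
is regular, because then $0\le o(w)\le 2R+K|C|$. Our prior is the distribution of
the profile when $s$ is drawn from $\rho$.

Fix an impartial mechanism. Let $W_v(s,i)$ be the probability that $v$ wins in the
experiment for state $s$, given $i_v=i$. There is at most one winner, so
\begin{equation}\label{eq:oneaward}
\sum_{v\in C}\frac1r\sum_{j=1}^r W_v(s,j)\le1
\qquad\text{for every }s\in\St.
\end{equation}
The vector $o$ and the ballots of all nodes other than $v$ are determined by
$y+a_v$ and $(a_u)_{u\ne v}$. The second of these is independent of the first, and
its distribution depends neither on $s$ nor on $i_v$. By impartiality, $W_v(s,i)$
therefore depends on $(s,i)$ only through the distribution of $Y_s+A_{v,i}$. Now
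(P1) gives $W_v(s,i)=W_v(T_{v,i,j}(s),j)$ for regular $s$. If also $v\in\Near(s)$,
then (P2) yields
\[
\rho(s)\,W_v(s,i)\le\frac1{\gamma r}\sum_{j=1}^r
\nu\big(T_{v,i,j}(s)\big)\,W_v\big(T_{v,i,j}(s),j\big).
\]
We sum over the regular states $s$ with $v\in\Near(s)$ and use that $T_{v,i,j}$ is
injective. Then we average over $i$ and sum over $v$. With~\eqref{eq:oneaward},
this gives
\[
\Pr[\text{the winner is in }\Near(s)]
\le\frac1\gamma\sum_{s'\in\St}\nu(s')\sum_{v\in C}\frac1r\sum_{j=1}^rW_v(s',j)
\le\frac1\gamma\sum_{s'\in\St}\nu(s')\le\frac14 .
\]

So, with probability at least $1/2$, the event in (P3) holds and no member of
$\Near(s)$ wins. The in-degree of candidate $w$ is
\[
d_w=|C|-1+\frac{R+y(w)+a_w(w)}{K},
\]
where $0\le a_w(w)\le K$. Hence, in the event of (P3), every candidate outside
$\Near(s)$ has in-degree at most $\Delta-t$. If an outsider wins, or nobody does,
the loss is $\Delta\ge|C|-1\ge t$.
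\end{proof}

\section{Warming up: a fixed number of points}\label{sec:fixed}

Our first scheme uses Hamming codes. On a first reading it may help to take $K=1$.

\begin{theorem}\label{thm:fixed}
For every fixed $K\ge1$ and all large $n$, there is a $t$-hard prior on $K$-point
profiles with $n$ nodes, where $t=\Omega\big((\ln n)^{K/(K+1)}\big)$.
\end{theorem}

In this section, hidden constants may depend on $K$. Let $\gamma=2^{-K-2}$ and let
$r$ be a large multiple of $1/\gamma$. Let $G$ be the smallest power of two with
$G\ge2^{13}r^{1/K}$, and let $V$ be a vector space over $\mathbb F_2$ with $G$
elements. We use the coordinate set
\[
I=[r]\times[K]\times V,\qquad b=|I|=rKG=O(r^{1+1/K}).
\]
\emph{Group} $i$ is $\{i\}\times[K]\times V$. It consists of the $K$ \emph{blocks}
$\{i\}\times\{k\}\times V$.

The set of candidates is $C=\{0,1\}^I$. The \emph{syndrome} of $w\in C$ in block
$(i,k)$ is the sum of all $z\in V$ with $w_{(i,k,z)}=1$. Let $J_i(w)$ consist of
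the $K$ coordinates $(i,k,z)$ in which $z$ is the syndrome of $w$ in block
$(i,k)$. We say that $w$ is \emph{coded} in group $i$ if its $K$ syndromes there
are all zero. Two facts are immediate. Flipping the bits in $J_i(w)$ makes $w$
coded in group $i$. A uniformly random string is coded in a given group with
probability $G^{-K}$.

A state is a pair $s=(\theta,c)\in\Z^I\times\Z$. The vectors of the scheme are
deterministic:
\[
Y_s(w)=c+\sum_{h\in I}\theta_hw_h-\Big\lfloor\frac12\sum_{h\in I}w_h\Big\rfloor,
\qquad
A_{v,i}(w)=\big|\{h\in J_i(v):w_h=v_h\}\big|.
\]
The \emph{leader} $\sigma=\sigma(\theta)\in C$ has $\sigma_h=1$ exactly when
$\theta_h\ge1$. The score $Y_s(w)$ exceeds $c+\sum_h(\theta_h-\frac12)w_h$ by
either $0$ or $\frac12$, and $|\theta_h-\frac12|\ge\frac12$ for all $h$. Therefore
\begin{equation}\label{eq:distance}
Y_s(w)\le Y_s(\sigma)-\frac{\dist(w,\sigma)-1}{2}
\qquad\text{for all }w\in C.
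\end{equation}
We set $\Near(s)=\{w:\dist(w,\sigma)<\gamma r\}$.

It remains to define $\rho$. Let $\pi$ be the distribution on $\Z^I$ with
independent coordinates and
\[
\Pr[\theta_h=1+k]=\Pr[\theta_h=-k]=2^{-k-2}\qquad(k=0,1,2,\dots).
\]
Under $\pi$ the leader is uniform. Given the leader, the events
$\theta_h\in\{0,1\}$ are independent and have probability $1/2$. Call group $j$
\emph{ready} if $\theta_h\in\{0,1\}$ for all $h\in J_j(\sigma)$. The number of
ready groups is distributed as $\Bin(r,4\gamma)$, and $\E\|\theta\|_1=3b/2$. By the
inequalities of Chebyshev and Markov, for large $r$ the event
\[
\text{at least $2\gamma r$ groups are ready, and }\|\theta\|_1\le8b
\]
has probability at least $1/2$. Let $\rho$ be the distribution of $(\theta,0)$ when
$\theta$ is drawn from $\pi$ conditioned on this event. Then
$\rho(\theta,0)\le2\pi(\theta)$, and we can take $R=9b$.

\begin{lemma}\label{lem:hamming}
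This construction satisfies (P1) and (P2), with cost at most $1/32$.
\end{lemma}

\begin{proof}
We have $\one\{w_h=v_h\}=(1-v_h)+(2v_h-1)w_h$. Thus
$A_{v,i}(w)=c_{v,i}+\langle z_{v,i},w\rangle$, where
\[
z_{v,i}=\sum_{h\in J_i(v)}(2v_h-1)\,\mathbf e_h,
\qquad
c_{v,i}=\sum_{h\in J_i(v)}(1-v_h)\in\{0,\dots,K\}.
\]
It follows that the translations
\[
T_{v,i,j}(\theta,c)=(\theta+z_{v,i}-z_{v,j},\;c+c_{v,i}-c_{v,j})
\]
satisfy (P1).

For (P2), let $B$ be the set of vectors $\theta$ whose leader is coded in some
group, so that $\pi(B)\le rG^{-K}$. Put $\nu(\theta,c)=2\cdot4^K\pi(\theta)$ if
$\theta\in B$ and $|c|\le K$, and $\nu(\theta,c)=0$ otherwise.

Fix a regular state $s=(\theta,0)$ with leader $\sigma$, a candidate
$v\in\Near(s)$, and a type $i$. At least $2\gamma r$ groups are ready, and $v$
differs from $\sigma$ in at most $\gamma r-1$ groups. So there are at least
$\gamma r$ ready groups $j\ne i$ on which $v$ equals $\sigma$. Take such a $j$ and
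write $(\theta',c')=T_{v,i,j}(s)$.

We have $J_j(v)=J_j(\sigma)$. For $h$ in this set, readiness gives
$\theta_h=\sigma_h=v_h$, and hence $\theta'_h=v_h-(2v_h-1)=1-\sigma_h$. The other
coordinates of group $j$ do not change. Within group $j$, the leader of $\theta'$
is therefore $\sigma$ with the bits in $J_j(\sigma)$ flipped, which shows that
$\theta'\in B$. Moreover, $|c'|\le K$, and $\theta'$ is obtained from $\theta$ by
$2K$ unit steps, each of which changes $\pi$ by a factor of at most $2$.
Consequently $\nu(\theta',c')\ge2\pi(\theta)\ge\rho(s)$, as (P2) requires. The cost
is at most
\[
2^{K+2}\cdot(2K+1)\cdot2\cdot4^K\cdot rG^{-K}
\le\frac{8(2K+1)}{2^{10K}}\le\frac1{32}.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:fixed}. By~\eqref{eq:distance}, property (P3)
holds with margin $t=\frac{\gamma r-1}{2K}-1=\Omega(r)$.
Lemma~\ref{lem:counting} applies whenever $n\ge2^{b+1}+18b$. Since
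$b=O(r^{1+1/K})$, this allows $r=\Omega\big((\ln n)^{K/(K+1)}\big)$.\qed

\section{A nearly tight bound for fine grades}\label{sec:fine}

With more points, a ballot can act on all the bits of a group at once. This lets
us work with groups of only logarithmically many bits.

\begin{theorem}\label{thm:fine}
For all large $n$ and every integer $K\ge25\ln\ln n$, there is a $t$-hard prior on
$K$-point profiles with $n$ nodes, where $t=\Omega(\ln n/\ln\ln n)$ and the hidden
constant is absolute. The same holds if voters give real grades in $[0,1]$.
\end{theorem}

Let $r=\lfloor\ln n/(25\ln\ln n)\rfloor$ and $k=\lceil25\ln r\rceil$. For large $n$
we have $k\le25\ln\ln n\le K$ and $rk\le\ln n$. We construct a $k$-point scheme.

The coordinate set is $I=[r]\times[k]$, and group $i$ is $\{i\}\times[k]$. The
candidates are $C=\{-1,1\}^I$, and the states are the pairs
$s=(\theta,c)\in\Z^I\times\Z$. Put
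\[
Y_s(w)=c+\sum_{h\in I}\theta_h\,\frac{1+w_h}{2},
\qquad
A_{v,i}(w)=\big|\{h\text{ in group }i:w_h=v_h\}\big|.
\]
Let $\rho$ be uniform on the states $(\theta,0)$ with $\theta\in\{-1,1\}^I$, and
let $R=rk$. In a regular state, $\theta$ is itself a candidate, and
\begin{equation}\label{eq:distance2}
Y_s(w)=Y_s(\theta)-\dist(w,\theta).
\end{equation}
We set $\Near(s)=\{w:\dist(w,\theta)\le rk/128\}$.

\begin{lemma}\label{lem:fine}
This construction satisfies (P1) and (P2), with cost at most
$2r^2(2k+1)(0.9)^k$.
\end{lemma}

\begin{proof}
Let $v^{(i)}$ be the vector that equals $v$ on group $i$ and is zero elsewhere, and
let $c_{v,i}\in\{0,\dots,k\}$ be its number of negative entries. Then
$A_{v,i}(w)=c_{v,i}+\sum_hv^{(i)}_h(1+w_h)/2$, so (P1) holds with
\[
T_{v,i,j}(\theta,c)=(\theta+v^{(i)}-v^{(j)},\;c+c_{v,i}-c_{v,j}).
\]

Call a vector in $\{-2,0,2\}^k$ \emph{sparse} if it has at most $k/32$ nonzero
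entries. The number of sparse vectors is
\[
\sum_{\ell\le k/32}\binom k\ell2^\ell
\le64^{k/32}\sum_{\ell=0}^k\binom k\ell\Big(\frac2{64}\Big)^\ell
=\Big(64^{1/32}\cdot\frac{33}{32}\Big)^k\le(1.2)^k.
\]
Let $B$ be the set of states $(\theta,c)$ with $|c|\le k$ for which there are groups
$i\ne j$ such that $\theta$ has entries in $\{-2,0,2\}$ on group $i$, is sparse on
group $j$, and has entries $\pm1$ elsewhere. Let $\nu$ equal $2^{-rk}$ on $B$ and
$0$ outside $B$. Its total weight is at most
\[
2^{-rk}\cdot r^2(2k+1)\cdot3^k(1.2)^k\,2^{(r-2)k}=r^2(2k+1)(0.9)^k.
\]

Now fix a regular state $s=(\theta,0)$, a candidate $v\in\Near(s)$, and a type $i$.
Fewer than $r/4$ groups contain more than $k/32$ disagreements between $v$ and
$\theta$. As $r\ge4$, at least $r/2$ groups $j\ne i$ contain at most $k/32$
disagreements. For each of them $T_{v,i,j}(s)\in B$, and so
$\nu(T_{v,i,j}(s))=\rho(s)$. This proves (P2) with $\gamma=1/2$.
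\end{proof}

We now complete the proof of Theorem~\ref{thm:fine}. Since $(0.9)^k\le r^{-2.6}$,
the cost is at most $1/4$ for large $n$. By~\eqref{eq:distance2}, property (P3)
holds with margin $r/128-1$. Also, $2|C|+2R=2^{rk+1}+2rk\le n$ for large $n$. So
Lemma~\ref{lem:counting} gives an $(r/128-1)$-hard prior on $k$-point profiles.

To obtain $K$-point profiles, multiply every ballot by $\lfloor K/k\rfloor$. This
multiplies all in-degrees by the same factor $k\lfloor K/k\rfloor/K\ge1/2$, and an
impartial mechanism for $K$-point profiles induces one for $k$-point profiles. For
real grades, divide every ballot by $k$.\qed

\section{A stronger bound for approval ballots}\label{sec:approval}

We return to approval ballots, for which Theorem~\ref{thm:fixed} gives the exponent
$1/2$.

\begin{theorem}\label{thm:approval}
For every $\epsilon>0$ and all large $n$, there is a
$(\ln n)^{2/3-\epsilon}$-hard prior on approval profiles with $n$ nodes.
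\end{theorem}

Fix $K\ge2$; hidden constants may again depend on $K$. We turn the $K$-point scheme
of Section~\ref{sec:fixed} into a $1$-point scheme. We keep the notation of that
section and mark the components of the new scheme with a hat.

Each candidate will be replaced by many copies, and withholding $k$ points will be
replaced by withholding approval with some probability $\tau_k$. In the old scheme,
withholding two points has the same effect as withholding one point twice. There is
no such identity between Bernoulli distributions. To keep (P1), the new state must
therefore record how many Bernoulli variables of each kind make up a score. To keep
(P2), these numbers must be noisy.

Let $\A$ be the set of distinct vectors among the $A_{v,i}$. Such a vector is
determined by $i$, by $J_i(v)$, and by the bits of $v$ on $J_i(v)$. So $|\A|\le F$,
where $F=r(2G)^K=O(r^2)$. Note that $F/b\ge G\ge16$. Define
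\[
M=\big\lceil8\sqrt{Fb}\,\big\rceil,\qquad S=2K^2M+9b+1,\qquad
q=b^4,\qquad D=q^K,\qquad H=D^{2S+1}.
\]
For $k=0,\dots,K$, let $\tau_k=(q^k-1)/(D-1)$. Then $\tau_0=0$ and
\begin{equation}\label{eq:tau}
\E\big[D^{\Bin(m,\tau_k)}\big]=q^{km}.
\end{equation}

The new set of candidates is $\hat C=C\times[H]$, and there are still $r$ types. For
every copy $\hat v$ of $v$, the vector $\hat A_{\hat v,i}$ has independent entries,
and its entry at each copy of $w$ is Bernoulli with parameter $\tau_{A_{v,i}(w)}$.

For an old state $s$ and a vector $g\in\Z^{\A}$, define the \emph{multiplicities}
\[
m_{w,k}=M+\sum_{A\in\A:\,A(w)=k}g_A\quad(2\le k\le K),
\qquad
m_{w,1}=S+Y_s(w)-\sum_{k=2}^Kk\,m_{w,k}.
\]
They are chosen so that, for every $g$,
\begin{equation}\label{eq:total}
\sum_{k=1}^Kk\,m_{w,k}=S+Y_s(w).
\end{equation}
The new states are the pairs $(s,g)$ whose multiplicities are all nonnegative. The
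vector $\hat Y_{(s,g)}$ has independent entries. Its entry at each copy of $w$ is
distributed as
\[
Z+X_w,\qquad\text{where}\qquad X_w=\sum_{k=1}^K\Bin(m_{w,k},\tau_k).
\]
Here all summands are independent, and $Z\in\{0,\dots,4S\}$ satisfies
$\Pr[Z\ge z]=D^{-z}$ for $z=0,\dots,4S$.

Let $\kappa$ be the distribution on $\Z^{\A}$ with independent coordinates and
$\Pr[g_A=z]=2^{-|z|}/3$. Call $g$ \emph{balanced} if $|m_{w,k}-M|<M$ for all
$w\in C$ and $2\le k\le K$. This condition does not involve $s$.

\begin{lemma}\label{lem:balanced}
A vector $g$ drawn from $\kappa$ is balanced with probability at least $1/2$. If $s$
is regular and $g$ is balanced, then all multiplicities are at least $1$, and
$X_w\le S+Y_s(w)\le2S$ always holds.
\end{lemma}

\begin{proof}
For $|\lambda|\le1/4$, summing two geometric series gives
\[
\E[e^{\lambda g_A}]=\frac1{5-4\cosh\lambda}\le\frac1{1-4\lambda^2}\le e^{8\lambda^2}.
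\]
For $k\ge2$, the difference $m_{w,k}-M$ is a sum of at most $F$ of the variables
$g_A$. Since $M\le2F$, we may apply the exponential Markov inequality with
$\lambda=\pm M/(16F)$. It gives
\[
\Pr\big[|m_{w,k}-M|\ge M\big]\le2e^{-M^2/(32F)}\le2e^{-2b}.
\]
There are fewer than $K2^b$ pairs $(w,k)$, and $2K2^be^{-2b}\le1/2$. This proves the
first claim.

If $g$ is balanced, then $1\le m_{w,k}\le2M$ for $k\ge2$. If $s$ is regular, then
$|Y_s(w)|\le9b$. Hence $m_{w,1}\ge S-9b-2K^2M=1$. Finally,
$X_w\le\sum_km_{w,k}\le S+Y_s(w)\le2S$ by~\eqref{eq:total}.
\end{proof}

Under $\hat\rho$, we draw $s$ from $\rho$ and, independently, $g$ from $\kappa$
conditioned on being balanced. By Lemma~\ref{lem:balanced}, such a pair is a state,
and we can take $\hat R=6S$. We let $\widehat{\Near}(s,g)=\Near(s)\times[H]$.

\begin{lemma}\label{lem:roundcost}
The new construction satisfies (P1) and (P2), with cost at most $1/4$.
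\end{lemma}

\begin{proof}
For a copy $\hat v$ of $v$, define the injective map
\[
\hat T_{\hat v,i,j}(s,g)=(s',g')
=\big(T_{v,i,j}(s),\;g+\mathbf e_{A_{v,i}}-\mathbf e_{A_{v,j}}\big).
\]
We claim that the multiplicities $m'_{w,k}$ of $(s',g')$ satisfy
\begin{equation}\label{eq:swap}
m'_{w,k}+\one\{A_{v,j}(w)=k\}=m_{w,k}+\one\{A_{v,i}(w)=k\}
\qquad(1\le k\le K).
\end{equation}
For $k\ge2$ this follows from the definition of $g'$. If we multiply each side by
$k$ and sum over $1\le k\le K$, then by~\eqref{eq:total} we get
$S+Y_{s'}(w)+A_{v,j}(w)$ on the left and $S+Y_s(w)+A_{v,i}(w)$ on the right. These
are equal by (P1) for the old scheme. So~\eqref{eq:swap} holds for $k=1$ as well.

Let $(s,g)$ be regular. By Lemma~\ref{lem:balanced} and~\eqref{eq:swap}, all
$m'_{w,k}$ are nonnegative, so $(s',g')$ is a state. Both
$\hat Y_{(s,g)}+\hat A_{\hat v,i}$ and $\hat Y_{(s',g')}+\hat A_{\hat v,j}$ have
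independent entries. By~\eqref{eq:swap}, corresponding entries are sums of $Z$ and
the same numbers of Bernoulli variables of each parameter $\tau_1,\dots,\tau_K$.
This proves (P1).

For (P2), put $\hat\nu(s,g)=8\nu(s)\kappa(g)$. We have
$\hat\rho(s,g)\le2\rho(s)\kappa(g)$ and $\kappa(g)\le4\kappa(g')$. Thus every type
$j$ with $\nu(s')\ge\rho(s)$ also has $\hat\nu(s',g')\ge\hat\rho(s,g)$. So (P2) holds
with the same $\gamma$, and by Lemma~\ref{lem:hamming} the cost is at most $8/32$.
\end{proof}

The noise in the multiplicities can be much larger than the margin we are aiming
for. The next lemma shows that it does no harm, because it cancels in the upper tail
of the scores.

\begin{lemma}\label{lem:roundmargin}
The new construction satisfies (P3) with margin $t=\lfloor\gamma r/(4K)\rfloor-4$.
\end{lemma}

\begin{proof}
Fix a regular state $(s,g)$, and let $\sigma$ be the leader of $s$. We have
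$\Pr[Z\ge z]\le D^{-z}$ for every integer $z$. Conditioning on $X_w$ and
using~\eqref{eq:tau} and~\eqref{eq:total}, we get
\begin{equation}\label{eq:tail}
\Pr[Z+X_w\ge z]\le\E\big[D^{X_w-z}\big]=q^{S+Y_s(w)}D^{-z}.
\end{equation}
Equality holds for $2S\le z\le4S$, since then $0\le z-X_w\le4S$ by
Lemma~\ref{lem:balanced}.

Let $z^*=2S+\lfloor(S+Y_s(\sigma))/K\rfloor$, which lies in $[2S,4S]$. The expected
number of copies of $\sigma$ with score at least $z^*$ is
\begin{equation}\label{eq:expected}
H\,q^{S+Y_s(\sigma)}D^{-z^*}\in[D,D^2].
\end{equation}
The scores are independent, so the probability that no copy of $\sigma$ reaches $z^*$
is at most $e^{-D}\le1/8$.

At most $b^\ell=q^{\ell/4}$ strings have distance $\ell$ from $\sigma$.
By~\eqref{eq:distance}, \eqref{eq:tail}, and~\eqref{eq:expected}, the expected number
of candidates outside $\widehat{\Near}(s,g)$ with score at least $z^*-t$ is at most
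\[
D^{2+t}\sum_{\ell\ge\gamma r}q^{\ell/4}\,q^{-(\ell-1)/2}
\le2\sqrt q\;D^{2+t}q^{-\gamma r/4}
\le D^{3+t-\gamma r/(4K)}\le\frac1D\le\frac18 .
\]
Hence, with probability at least $3/4$, the highest score is at least $z^*$ and every
candidate outside $\widehat{\Near}(s,g)$ has score at most $z^*-(t+1)$. This is (P3)
for a $1$-point scheme.
\end{proof}

We now have all the pieces for Theorem~\ref{thm:approval}. By
Lemmas~\ref{lem:counting}, \ref{lem:roundcost}, and~\ref{lem:roundmargin}, there is an
$\Omega(r)$-hard prior on approval profiles for every $n\ge2^{b+1}H+12S$. Since
$S=O(\sqrt{Fb})=O(r^{3/2+1/(2K)})$ and $\ln D=O(\ln r)$, the logarithm of this
threshold is
\[
O(b+S\ln D)=O\big(r^{3/2+1/(2K)}\ln r\big)=O\big(r^{3/2+1/K}\big).
\]
We may therefore take $r=\Omega\big((\ln n)^{1/(3/2+1/K)}\big)$. The theorem follows
by choosing $K$ so that $1/(3/2+1/K)>2/3-\epsilon$.\qed

\section{Open problems}\label{sec:open}

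For approval ballots, the optimal additive approximation lies between
$(\ln n)^{2/3-o(1)}$ and $O(\ln n)$, and the main question is the true exponent. The
bottleneck in our proof is the parameter $M$, which has to dominate the noise in the
multiplicities of all $2^b$ strings at once. For fine grades, only a factor of
$\ln\ln n$ remains. It arises because the small set of states in
Lemma~\ref{lem:fine} is a union over pairs of groups, so that each group needs
logarithmically many bits to pay for the union.

In our priors the candidates vote independently of each other, but the outsiders'
ballots depend on theirs. We do not know whether a superconstant lower bound holds
when all voters are independent, as in the opinion poll model of~\cite{CCP21}. A
constant upper bound there would show that independence helps in a way that knowledge
of the prior alone does not.

\appendix
\section{Appendix: an upper bound for comparison}

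The following statement is included only to show how close our lower bounds are to
the truth, and none of our theorems depends on it. Its proof combines the default node
of~\cite{HM13,CCP21} with the exponential mechanism of~\cite{MT07}.

\begin{proposition}
For every $K$, and for real grades in $[0,1]$, some randomized impartial mechanism has
expected loss $O(\ln n)$ on every profile.
\end{proposition}

\begin{proof}
Write $\x-v$ for the profile $\x$ with the ballot of $v$ replaced by zeros. Let
$L=\lceil\log_2n\rceil$ and $\beta_k=2^{k-L}$ for $0\le k\le L$. Draw independent
standard Gumbel variables $\xi_{k,v}$ for $k\in[L]$ and $v\in N$. The \emph{$k$-score}
of $v$ in $\x$ is $d_v(\x)+\xi_{k,v}/\beta_k$. It is well known that $v$ has the
highest $k$-score with probability proportional to $e^{\beta_kd_v(\x)}$. Lowering
$d_v$ by $4$ multiplies this probability by at least $e^{-4\beta_k}$. Summing over
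$v$, we see that the two highest $k$-scores are within $4$ of each other with
probability at most $1-e^{-4\beta_k}\le4\beta_k$.

We define rules $f_k$ that return a node or fail. The rule $f_{L+1}$ always fails. To
compute $f_k(\x)$, let $w$ have the highest $k$-score in $\x$, with ties broken by a
fixed order. Let $u=f_{k+1}(\x-w)$, or $u=w$ if this call fails. Return $u$ if, in
$\x-w-u$, the $k$-score of $w$ exceeds all others by more than $2$, and fail otherwise.
The mechanism fixes a node $w_0$ and selects $f_1(\x-w_0)$, or $w_0$ if this call
fails.

Fix the Gumbel variables. We show by downward induction on $k$ that $f_k(\x)=u$ implies
$f_k(\x')=u$ whenever $\x'$ differs from $\x$ only in the ballot of $u$. We have
$\x'-w-u=\x-w-u$, and $w$ leads by more than $2$ there. So $w$ also has the highest
$k$-score in $\x'$. The call to $f_{k+1}$ gives the same result as before: its input is
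unchanged if $u=w$, and the induction hypothesis applies if $u\ne w$. This proves the
claim. Since the ballot of $w_0$ is ignored, the mechanism is impartial.

To bound the loss, put $\x^0=\x$. For $k\ge1$, let $\x^k=\x^{k-1}-w_{k-1}$ and let $w_k$
have the highest $k$-score in $\x^k$. Let $\ell_k=\Delta(\x^k)-d_{w_k}(\x^k)$. The
winner is $w_j$, where $j\ge0$ is the smallest index for which $f_{j+1}(\x^{j+1})$
fails. Its loss is at most $L+\ell_j$. If $j<L$, the two highest $(j+1)$-scores in
$\x^{j+1}$ are within $4$ of each other. The noise of each stage is independent of the
earlier stages, so the expected loss is at most
\[
L+\E[\ell_L]+\sum_{k=0}^{L-1}4\beta_{k+1}\E[\ell_k]
\le L+8+8\sum_{k=1}^L\beta_k\E[\ell_k].
\]
Here we used $\ell_0\le n$ and $\beta_L=1$.

Let $\phi(\beta,\x)=\ln\sum_ve^{\beta(d_v(\x)-\Delta(\x))}$, which lies in $[0,\ln n]$
for $\beta\ge0$. This function is convex in $\beta$, and its derivative at
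$(\beta_k,\x^k)$ is $-\E[\ell_k\mid\x^k]$. Hence
\[
\tfrac12\beta_k\,\E[\ell_k\mid\x^k]\le\phi(\beta_{k-1},\x^k)-\phi(\beta_k,\x^k).
\]
Deleting one ballot changes $\phi(\beta,\cdot)$ by at most $\beta$. So the right-hand
sides, summed over $k\in[L]$, add up to at most
$\ln n+\sum_{k=1}^{L-1}\beta_k\le\ln n+1$. The expected loss is therefore at most
$L+24+16\ln n$.
\end{proof}

\end{document}
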